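\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\kt}{\mathfrak t}\newcommand{\one}{\mathbf 1}
\newcommand{\bH}{\mathbf H}\newcommand{\bS}{\mathbf S}\newcommand{\bV}{\mathbf V}
\newcommand{\bM}{\mathbf M}\newcommand{\bJ}{\mathbf J}\newcommand{\bE}{\mathbf E}
\newcommand{\su}{\mathsf u}\newcommand{\sv}{\mathsf v}\newcommand{\sw}{\mathsf w}
\newcommand{\cF}{\mathcal F}\newcommand{\cE}{\mathcal E}\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
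\DeclareMathOperator{\Scal}{Scal}\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Hess}{Hess}\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Constant scalar curvature rays]{Every compact real algebraic set occurs as the set of constant scalar curvature rays of a Sasaki cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer, Huang and Legendre proved that the Einstein--Hilbert functional attains its minimum on the Sasaki cone, and that rays of constant scalar curvature are isolated in each two-dimensional subcone. We show that they need not be isolated in any higher dimension. For every $k\ge3$ there is a $k$-dimensional Sasaki cone whose constant scalar curvature rays form exactly a sphere $S^{k-2}$. More generally, every nonempty compact real algebraic set is homeomorphic to the set of such rays in some Sasaki cone. If the CR structure is not allowed to vary in its isotopy class, there are at most $2^{k-1}$ of them.
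\end{abstract}

\maketitle

\section{Introduction}

Which Reeb vector fields of a compact Sasaki manifold $N^{2n+1}$ carry a Sasaki metric of constant scalar curvature (cscS)? The candidates form the Sasaki cone $\kt^+$, and the answer depends only on the ray of the Reeb field. As usual, the CR structure may be deformed in its isotopy class, see \S\ref{s:cone}. In the Sasaki--Einstein setting there is at most one cscS ray \cite{MSY}, but in general there can be several \cite{Le,BT1}. All of them are critical for the Einstein--Hilbert functional
\[
\bH(\xi)=\frac{\bS_\xi^{\,n+1}}{\bV_\xi^{\,n}},
\]
where $\bV_\xi$ is the volume and $\bS_\xi$ the total transverse scalar curvature \cite{Le,BHLT1}.

Boyer, Huang and Legendre \cite{BHL} proved that $\bH$ is rational and tends to $+\infty$ at the boundary of $\kt^+$. They deduced that $\bH$ has a minimum, and that cscS rays are isolated in every $2$-dimensional subcone. Whether they are isolated in the whole cone is Problem~1 of \cite{BHLT2}. It is shown there that the rays with vanishing Futaki invariant form a compact real algebraic set, and the answer is known to be positive for toric lens space bundles over $S^2$ \cite{Le}. Later work produced further cones with several cscS rays, some of them separated by non-extremal rays \cite{BHLT3,BT2,LST}. To our knowledge no cone with infinitely many cscS rays was known. Our main result shows that real algebraicity is essentially the only constraint on the topology of the set of minimizers, and that the minimizers can be precisely the cscS rays.

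\begin{theorem}\label{main}
Let $k\ge3$ and let $W\subset\R^{k-2}$ be a real algebraic set. There is a compact connected Sasaki manifold, with Sasaki cone of dimension $k$, whose set of cscS rays is homeomorphic to the one-point compactification $W\cup\{\infty\}$. These rays are exactly those on which $\bH$ attains its minimum. For $W=\R^{k-2}$ they form a real analytic hypersurface diffeomorphic to $S^{k-2}$.
\end{theorem}

The last assertion answers the problem above.

\begin{corollary}\label{c:isol}
For every $k\ge3$ there is a $k$-dimensional Sasaki cone that has cscS rays, none of which is isolated.
\end{corollary}

This is sharp in two ways. By \cite{BHL} the cscS rays are finite in number when $k\le2$. For any $k\geq 2$ they lie in the critical set of a nonconstant rational function on a $(k-1)$-dimensional space of rays, so $k-2$ is the largest possible dimension.

\begin{corollary}\label{c:univ}
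Every nonempty compact real algebraic set, and in particular every closed smooth manifold, is homeomorphic to the set of cscS rays of some compact Sasaki manifold.
\end{corollary}

One can also ask for several cscS rays without deforming the CR structure, as in the study of twins in \cite{BHLT4}. Then the answer is the opposite.

\begin{theorem}\label{fixed}
Let $(N,\mathcal D,J)$ be a compact connected CR manifold of Sasaki type with $\dim\kt^+=k$. There are at most $2^{k-1}$ rays of $\xi\in\kt^+$ such that $(\mathcal D,J,\xi)$ itself has constant scalar curvature.
\end{theorem}

\begin{rem}
The manifolds of Theorem~\ref{main} have large dimension, which we do not estimate, and they are not toric. We do not know whether cscS rays are isolated on toric Sasaki manifolds, or on Sasaki $5$-manifolds. The metrics are obtained from a recent theorem of Jubert and Pan \cite{JP}, recalled as Theorem~\ref{JP}. The description of the minimizers of $\bH$ does not use it.
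\end{rem}

Our manifolds are variants of the join and fiber join constructions \cite{BG,Ya}, over a base of general type. The proof has two new ingredients. The first is a base for which the two polynomials governing $\bV$ and $\bS$ can be prescribed exactly. The second is a division lemma which, when the fiber has large dimension, lets us prescribe $\bH$ to first order along a hypersurface.

Section~\ref{s:facts} collects conventions and the results we quote. In Section~\ref{s:family} we build the manifolds and reduce the existence of cscS metrics to an inequality for convex functions on a simplex. Section~\ref{s:presc} prescribes $\bH$. Section~\ref{s:proofs} determines the cscS rays and proves the statements above.

\section{Some facts and conventions}\label{s:facts}

\subsection{The Sasaki cone}\label{s:cone}
We refer to \cite{BG} for background. Let $(N,\mathcal D,J)$ be a compact connected CR manifold of Sasaki type, $Y$ its complex cone, and $T$ a maximal compact torus of CR automorphisms, with Lie algebra $\kt$. Fix a Reeb field $\xi_o\in\kt$ with contact form $\eta_o$. For $\xi\in\kt$ put $\ell=\ell_\xi=\eta_o(\xi)$, so that $\kt^+=\{\xi:\ell_\xi>0\}$. The contact form $\eta_o/\ell$ has Reeb field $\xi$, volume form $\ell^{-n-1}dv_o$, and transverse scalar curvature \cite{AC}
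\begin{equation}\label{change}
s^T_\xi=\ell\,s^T_o-2(n+1)\Delta\ell-(n+1)(n+2)\frac{|d\ell|^2}{\ell}.
\end{equation}
The ray of $\xi$ is \emph{cscS} if some $T$-invariant deformation $\eta_o/\ell+d^c\varphi$ has constant scalar curvature. These deformations are the structures induced on the $T$-invariant strictly pseudoconvex hypersurfaces of $Y$ that are graphs over $N$, and this collection of hypersurfaces does not depend on $\xi$ \cite{AC,ACL}. If $\xi_o$ is quasi-regular, they correspond, up to dilation, to the $T$-invariant K\"ahler metrics $\hat\omega$ in a fixed class on the quotient orbifold $\hat X$.

\subsection{Weighted scalar curvature}
We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\alpha^{[j]}=\alpha^j/j!$. Let $\omega$ be a K\"ahler form invariant under a torus, and $g$ the Riemannian metric of $2\pi\omega$. Functions on the moment polytope are identified with their pull-backs. For such a function $\su$, Lahdili's weighted scalar curvature \cite{La}, which we normalize by a factor $\frac12$, is
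\[
\Scal_\su(\omega)=\tfrac12\big(\su\, s_g+2\Delta_g\su+\langle g,\Hess\su\rangle\big).
\]
Thus \eqref{change} is a constant multiple of $\ell^{n+2}\Scal_{\ell^{-n-1}}(\hat\omega)$. The integrals of $\su$ and of $\Scal_\su(\omega)$ depend only on the class of $\omega$ \cite[Lemma 2]{La}. The proof is an integration by parts and holds on orbifolds. Another integration by parts gives
\begin{equation}\label{ibp}
\int\big(\Scal_{f\su}-f\Scal_\su\big)\,\omega^{[n]}=\frac12\int\su\,\langle g,\Hess f\rangle\,\omega^{[n]}.
\end{equation}

Now let $(X,\omega_0)$ be a compact K\"ahler manifold of dimension $n'$, with weights $\sv>0$ and $\sw$. For an invariant K\"ahler potential $\phi$ put $\MA_\sv(\phi)=\sv\,\omega_\phi^{[n']}$. The weighted Mabuchi energy $\bM$ has differential $\dot\phi\mapsto\int\dot\phi\,(\sw-\Scal_\sv(\omega_\phi))\,\omega_\phi^{[n']}$. Given an invariant volume form $\nu$, it satisfies the Chen--Tian formula \cite{La}
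\begin{equation}\label{CT}
\bM=\Ent-\bE_\sv^{\Ric\nu}+\bE_\sw+\text{const},\qquad
\Ent(\phi)=\int_X\log\frac{\MA_\sv(\phi)}{\nu}\,\MA_\sv(\phi).
\end{equation}
Here $d\bE_\sw(\dot\phi)=\int\dot\phi\,\sw\,\omega_\phi^{[n']}$ and, for a closed form $\beta$ with moment map $m_\beta$,
\[
d\bE^\beta_\sv(\dot\phi)=\int_X\dot\phi\,\big(\sv\,\beta\wedge\omega_\phi^{[n'-1]}+\langle d\sv,m_\beta\rangle\,\omega_\phi^{[n']}\big).
\]
Let $\bJ$ be Aubin's functional. If $\bM$ is invariant under adding constants, then normalizing $\sup\phi=0$ and integrating along $t\phi$ gives
\begin{equation}\label{entbound}
\Ent\le\bM+C(1+\bJ).
\end{equation}

\begin{theorem}[\cite{JP}]\label{JP}
Let $\hat T\subset\Aut_{\rm red}(X)$ be a maximal torus, and let $\sv>0$, $\sw<0$ be smooth weights. Suppose that $\bM$ is invariant under constants and under $\hat T^\C$, and that
\[
\bM(\omega)\ge C^{-1}\inf_{\gamma\in\hat T^\C}\bJ(\gamma^*\omega)-C
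\]
for all $\hat T$-invariant K\"ahler forms $\omega\in[\omega_0]$. Then one of them solves $\Scal_\sv(\omega)=\sw$.
\end{theorem}

This is the equivalence between existence and coercivity stated in the introduction of \cite{JP}, applied to the positive weights $(\sv,-\sw)$, whose extremal affine function is $-1$. It extends \cite{CC,DJL,HL} to weights $\sv$ that are not log-concave. If the weights factor through the moment map of a subtorus $T$, a solution is invariant under a maximal compact connected subgroup of the centralizer of $T$ in $\Aut_{\rm red}(X)$ \cite{La}, \cite[Proposition 1.4]{AJL}.

\subsection{Notation}
Fix $k\ge3$. Let $R_j$ be the space of real forms of degree $j$ in $x=(x_1,\dots,x_k)$. Put $\one=(1,\dots,1)$, $\partial_\one=\sum\partial/\partial x_i$, and
\[
P=\Big\{x\ge0:\sum x_i=1\Big\},\qquad \bar x=\frac1k\sum x_i,\qquad e=x_1\cdots x_k,\qquad\sigma=\sum\frac1{x_i}.
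\]
For a parameter $0<\delta<1$ put
\[
x^\delta=\bar x\one+\delta(x-\bar x\one),\qquad p_0=\bar x,\qquad p_i=x_i^\delta,\qquad p=p_0p_1\cdots p_k .
\]
Convex functions on polytopes are assumed continuous. The letter $C$ denotes positive constants that may change from line to line.

\section{A family of Sasaki manifolds}\label{s:family}

\subsection{The base}
Fix a curve $\mathsf C$ of genus $2$ and an integer $m\ge3$. Put $d=(k+1)(m-1)$ and $\varepsilon=1/(4d^2)$. For rational $\delta$, write $p_a=\frac1h\sum_in_{ai}x_i$ with positive integers $h,n_{ai}$.

\begin{proposition}\label{base}
For every sufficiently small rational $\delta>0$ there is a neighbourhood $\mathcal U$ of $p^{m-1}$ in $R_d$ with the following property. Let $v\in\mathcal U$ and $w\in R_{d-1}$ have rational coefficients, and let $p$ divide $v$. Then, for arbitrarily large $\kappa$, there are a smooth projective $d$-fold $B$ mapping onto $\mathsf C$, ample line bundles $L_1,\dots,L_k$ on $B$, and pairwise coprime integers $l_0,\dots,l_k$, coprime to all the $n_{ai}$, such that, with $L_x=\sum x_iL_i$ and $\kappa_a=2l_a/h$:
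\begin{enumerate}
\item[(i)] $L_x^d$ is a positive multiple of $v(x)$;
\item[(ii)] $\displaystyle\sum_a\frac{\kappa_a}{p_a}-\frac{K_B\cdot L_x^{[d-1]}}{L_x^{[d]}}=\frac wv$, and $\kappa_a\ge\kappa/k$ for all $a$;
\item[(iii)] $(1+\varepsilon)\kappa L_i-K_B$ and $K_B-(1-\varepsilon)\kappa L_i$ are ample for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_1,\dots,f_d$ be the list $\bar x,x_1,\dots,x_k$ repeated $m-1$ times. Put $f_I=\prod_{i\in I}f_i$ and $v^0=f_1\cdots f_d$, so that $v^0(x^\delta)=p^{m-1}$. A \emph{type} is a pair $(I,\lambda)$, where $1\in I\subset\{1,\dots,d\}$, $|I|\ge2$, and $\lambda$ is a rational linear form with $0<\lambda(\one)<1$. Its polynomial is $\lambda^{|I|}f_{I^c}/|I|!$.

\emph{Step 1. The form $\dot v=\sum_{i\ge2}f_1v^0/f_i$ is interior to the convex cone generated by the polynomials of all types.} Otherwise there is a linear functional $\Lambda\ne0$ on $R_d$ with $\Lambda(\dot v)\le0$ and $\Lambda(\lambda^{|I|}f_{I^c})\ge0$ for all $I$ as above and all real $\lambda$ with $\lambda(\one)\ge0$. Since $f_1v^0/f_i=f_1^2f_{\{1,i\}^c}$, the function $\lambda\mapsto\Lambda(\lambda^2f_{\{1,i\}^c})$ vanishes at $f_1$ and has a local minimum there. Differentiating gives
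\[
\Lambda(\lambda v^0/f_i)=0\qquad\text{for all $\lambda\in R_1$ and }i\ge2.
\]
If $u\in R_1$ vanishes at $\one$ and $|I|$ is odd, then taking $\lambda=\pm u$ gives $\Lambda(u^{|I|}f_{I^c})=0$.

Filter $R_d$ by the order of vanishing at $\one$. The $j$-th graded piece is $\mathrm{Sym}^j(\one^\perp)$, and the differences $f_i-f_{i'}$ with $i,i'\ge2$ span $\one^\perp$. The kernel of $\Lambda$ contains $v^0$, $uv^0/f_2$ and $u(v^0/f_i-v^0/f_{i'})$, which account for the orders $0,1,2$. For odd $j\ge3$ it contains the forms $u^jf_{I^c}$ with $|I|=j$, which account for order $j$. If $j<d$ it also contains their differences $u^j(f_i-f_{i'})f_{I'}$, where $I'\subset\{2,\dots,d\}\setminus\{i,i'\}$ has $d-j-1$ elements, and these account for order $j+1$. Hence $\Lambda=0$, a contradiction.

\emph{Step 2. Prescribing the volume.} Choose finitely many types $(I_j,\lambda_j)$ whose polynomials $\Pi_j$ span $R_d$, such that $\dot v$ is a combination of the $\Pi_j$ with positive coefficients. We add enough types with $|I_j|=d$ for their forms $\lambda_j^{d-1}$ to span $R_{d-1}$. Replace $f_i$ by $f_i^t=f_i+tf_1$ for $i\ge2$, keep $f_1^t=f_1$, and define $v^t$ and $\Pi_j^t$ accordingly. Then $v^t=v^0+t\dot v+O(t^2)$. So we can fix a small rational $t>0$ with
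\[
v^t-v^0=\sum\nu^0_j\Pi^t_j,\qquad\nu_j^0>0,\qquad\sum\nu^0_j<1.
\]
For every rational $\tilde v$ near $v^0$ we then have $v^t-\tilde v=\sum\nu_j\Pi_j^t$ with rational $\nu$ near $\nu^0$. Let $h_0$ be a common denominator of the $\nu_j$.

In $\mathsf C\times(\C P^1)^{d-1}$, blow up for each $j$ a number $h_0\nu_j$ of subvarieties obtained by fixing the coordinates indexed by $I_j$. We place all these centres over distinct points of $\mathsf C$. Call the result $B_0$. Let $F_i$ be the pull-back of a point of the $i$-th factor, and $E_j$ the sum of the exceptional divisors of type $j$. The centres are disjoint and have trivial normal bundles. Hence the class $\alpha=h_0c_1F_1+\sum_{i\ge2}c_iF_i-\sum\mu_jE_j$ satisfies
\begin{equation}\label{vol}
\alpha^{[d]}=h_0\Big(\prod_ic_i-\sum_j\frac{\nu_j\,\mu_j^{|I_j|}}{|I_j|!}\prod_{i\notin I_j}c_i\Big).
\end{equation}
It is ample whenever
\begin{equation}\label{ample}
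\mu_j>0,\qquad c_i>\max\mu_j\quad(i\ge2),\qquad c_1>\sum\nu_j\mu_j .
\end{equation}
Indeed, let $E$ be one exceptional divisor, with index set $I$. Then $F_1-E$ is effective and lies in a fibre over $\mathsf C$, so it is nonnegative on horizontal curves. Also $\sum_{i\in I}F_i-E$ is globally generated relative to $\mathsf C$, and each vertical curve meets at most one exceptional divisor. So the classes \eqref{ample} are nef. They remain nef when the coefficients of the $F_i$ and of the individual exceptional divisors are perturbed, so they are ample.

Let $M_x$ be the class with parameters $c_i=f_i^t(x)$ and $\mu_j=\lambda_j(x)$. By \eqref{vol}, $M_x^{[d]}=h_0\tilde v(x)$. A fixed neighbourhood of the parameters of $M_\one$ satisfies \eqref{ample}, for all $\tilde v$ near $v^0$. The linear map $(c,\mu)\mapsto\alpha\cdot M_x^{[d-1]}/h_0\in R_{d-1}$ depends continuously on $\nu$. It is onto, because of the types with $|I_j|=d$, and it sends $M_\one$ to $\partial_\one\tilde v$.

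\emph{Step 3. Prescribing the canonical class.} Define $\tilde v$ by $\tilde v(x^\delta)=v(x)$, and define $L_i$ by $L_x=kM_{x^\delta}$. This gives (i), and the parameters of each $L_i$ tend to those of $M_\one$ as $\delta\to0$. Since $p$ divides $v$, the expression $(m-1)\tilde v\,(1/\bar x+\sigma)$ is a polynomial. It is close to $\partial_\one\tilde v$, because the two agree when $\tilde v=v^0$. So there is a rational class $A$, with parameters close to those of $M_\one$, such that
\[
\frac{A\cdot L_x^{[d-1]}}{L_x^{[d]}}=\frac{m-1}{k}\sum_a\frac1{p_a}.
\]
If $\delta$ and then $\mathcal U$ are small, the classes $L_i$, $A$, $(1+\varepsilon)L_i-A$ and $A-(1-\varepsilon)L_i$ are all ample.

For a large integer $j$ put $l_a=1+(j+a)\,k!\prod n_{bi}$. These integers have the required coprimality, and $\kappa_a-\kappa_0$ does not depend on $j$. By surjectivity there is a rational class $\alpha$, independent of $j$, with
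\[
\frac{\alpha\cdot L_x^{[d-1]}}{L_x^{[d]}}=\sum_a\frac{\kappa_a-\kappa_0}{p_a}-\frac wv.
\]
Put $\kappa=k\kappa_0/(m-1)$. Multiplying $L_i$, $A$ and $\alpha$ by one integer changes none of these ratios, so we may assume that $L_i$, $\alpha$ and $\kappa A/l_0$ are integral. For large $j$, let $B$ be the double cover of $B_0$ branched along a smooth member of the very ample system $|2(\kappa A+\alpha-K_{B_0})|$. Then $K_B$ is the pull-back of $\kappa A+\alpha$. The pull-backs of the $L_i$ satisfy (i) and (ii), and they satisfy (iii) for $j$ large.
\end{proof}

\subsection{The cone}
Fix data as in Proposition~\ref{base} and an integer $r\ge2$. Let $E=\bigoplus_iL_i^{-1}\otimes\C^r$, and let $X$ be the bundle of lines in $E$, polarized by $\mathcal O(1)$. The torus $T=(S^1)^k$ acts by scalars on the $k$ summands, and its moment map on $X$ is a map $x:X\to P$. Put
\[
Y'=\big((E\setminus B)\times(\C^2\setminus0)^{k+1}\big)/(\C^*)^{k+1},
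\]
where the $a$-th $\C^*$ acts with weight $l_a$ on the $a$-th $\C^2$ and with weight $-n_{ai}$ on the $i$-th summand of $E$. The action is free, by coprimality. The group $\mathcal G=SU(r)^k\times SU(2)^{k+1}$ acts on $Y'$, commutes with $T$, and preserves the fibres over $B$. To remove these symmetries, choose a homomorphism $\pi_1(\mathsf C)\to\mathcal G$ with dense image. One exists because $\pi_1(\mathsf C)$ maps onto a free group of rank two. Set
\[
Y=(Y'\times_{\mathsf C}\tilde{\mathsf C})/\pi_1(\mathsf C),\qquad n+1=\dim Y=kr+(k+1)m.
\]

Let $\omega\in c_1(\mathcal O(1))$ be a $U(r)^k$-invariant K\"ahler form, and $N_\omega\subset E$ the corresponding unit sphere bundle. Then $(N_\omega\times(S^3)^{k+1})/(S^1)^{k+1}$ is a $\mathcal G$-invariant hypersurface of $Y'$, so it defines a compact hypersurface of $Y$. Take $\xi_o=\one\in\kt=\R^k$. The transverse form $\hat\omega$ is locally that of a semisimple principal fibration over $(\C P^1)^{k+1}$ with fibre $(X,\omega)$, in which the $a$-th sphere has area $2p_a(x)/\kappa_a$. In particular it is K\"ahler. The local formulas of \cite[\S5]{AJL} show that its volume form is a constant times $p$ times the product volume form, and that
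\begin{equation}\label{fib}
\Scal_\su(\hat\omega)=\frac1p\Scal_{p\su}(\omega)+\su\sum_a\frac{\kappa_a}{p_a}
\end{equation}
for functions $\su$ on $P$. We let $N$ be the hypersurface given by one such $\omega$.

\begin{lemma}
The torus $T$, modulo a finite kernel, is a maximal torus of CR automorphisms of $N$. We have $\kt^+=\R^k_{>0}$, and $\ell_\xi=\sum b_ix_i$ for $\xi=(b_1,\dots,b_k)$.
\end{lemma}

\begin{proof}
It is enough to show that a $T$-invariant holomorphic vector field on $Y$ lies in $\kt\otimes\C$. The cone $Y$ fibres over a flat $(\C P^1)^{k+1}$-bundle $\hat B\to B$, and the fibres are finite quotients of $\C^{kr}\setminus0$. Invariant holomorphic functions on these fibres are constant. So the field descends to $\hat B$, and then to $B$, where it vanishes because $K_B$ is ample.

Holomorphic sections of flat unitary bundles on compact K\"ahler manifolds are parallel. The monodromy here is dense in $\mathcal G$, since the image of $\pi_1(B)$ in $\pi_1(\mathsf C)$ has finite index. The field on $\hat B$ is a section of the flat bundle with fibre $\mathfrak{sl}_2^{\,k+1}$, so it is zero. The field on $Y$ is therefore vertical. By Hartogs' theorem and $T$-invariance, it is a section of the flat bundle with fibre $\mathfrak{gl}_r^{\,k}$. Hence it is a constant scalar on each summand.
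\end{proof}

\subsection{The Mabuchi energy, the volume and the total scalar curvature}
The diagonal torus $(S^1)^{kr}$ induces a torus $\hat T\subset\Aut_{\rm red}(X)$. It is maximal, because $B$ has no holomorphic vector fields. Its polytope is the simplex $\Delta=\{z_{ij}\ge0,\ \sum z_{ij}=1\}$, and $x_i=\sum_jz_{ij}$.

By (iii) there are K\"ahler forms $\chi\in c_1(K_B)$ and $\theta_i\in c_1(L_i)$ with $\chi\le(1+\varepsilon)\kappa\theta_i$. Let $\nu_B$ be the probability volume form on $B$ with $\Ric\nu_B=-\chi$, and put $\theta_z=\sum x_i\theta_i$. Let $t_{ij}$ be the logarithms of the squared norms of the fibre coordinates of $E$, so that $dd^ct_{ij}=\theta_i$, and let $\omega_0=dd^c\log\sum\exp t_{ij}$. For a $\hat T$-invariant K\"ahler potential $\phi$, consider the fibrewise Legendre transform
\[
\phi_z=\inf_t\Big(\log\sum\exp t_{ij}+\phi-\langle z,t\rangle\Big),\qquad z\in\Delta.
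\]
This is a function on $B$, concave and continuous in $z$. The form $\theta_z+dd^c\phi_z$ is the K\"ahler reduction of $\omega_\phi$ at the level $z$, and $\dot\phi_z$ is the restriction of $\dot\phi$ to that level. The measure $\omega_\phi^{[n']}$ pushes forward to $(\theta_z+dd^c\phi_z)^{[d]}dz$, where $n'=\dim X$. The same holds over each facet of $\Delta$, with its lattice measure $dz'$.

For $\theta_\psi=\theta_z+dd^c\psi>0$ put
\[
\cE_z(\psi)=\frac1{(d+1)!}\sum_{i=0}^{d}\int_B\psi\,\theta_\psi^i\theta_z^{d-i},\qquad
\cE^\chi_z(\psi)=\frac1{d!}\sum_{i=0}^{d-1}\int_B\psi\,\chi\,\theta_\psi^i\theta_z^{d-1-i}.
\]
Adding $1$ to $\psi$ increases these by $V_z=L_x^{[d]}$ and $V_z'=K_B\cdot L_x^{[d-1]}$ respectively. Let $\nu_\infty$ be the product of $\nu_B$ with the Haar measure of the fibrewise $\hat T^\C$-orbits. Put $\lambda_D=\log(\nu/\nu_\infty)$. This function has logarithmic poles along the normal crossing divisor $D$ lying over $\partial\Delta$.

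\begin{lemma}\label{decomp}
Up to a constant, $\bM=\Ent+\int_X\lambda_D\MA_\sv+\cN$, where
\[
\cN(\phi)=\int_\Delta\big(\sv\,\cE_z^\chi(\phi_z)+\sw\,\cE_z(\phi_z)\big)\,dz-\int_{\partial\Delta}\sv\,\cE_z(\phi_z)\,dz'.
\]
\end{lemma}

\begin{proof}
By the Poincar\'e--Lelong formula, $dd^c\lambda_D=[D]-\Ric\nu-\chi$. Since $\nu_\infty$ is $\hat T^\C$-invariant, the moment map $d^c\lambda_D$ is that of $-\Ric\nu$. Integrating by parts, the differential of $\int\lambda_D\MA_\sv$ is therefore
\[
\int_D\dot\phi\,\sv\,\omega_\phi^{[n'-1]}-d\bE_\sv^{\Ric\nu}(\dot\phi)-\int_X\dot\phi\,\sv\,\chi\wedge\omega_\phi^{[n'-1]}.
\]
Substitute this in the differential of \eqref{CT}, and push the integrals forward to $\Delta$.
\end{proof}

The sum of the first two terms is the entropy relative to $\nu_\infty$, which is invariant under constants and under $\hat T^\C$. These operations change $\phi_z$ by an arbitrary affine function of $z$. Subtracting an affine function $u$ from $\phi_z$ thus increases $\bM$ by
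\begin{equation}\label{Fhat}
\hat\cF(u)=\int_{\partial\Delta}u\,\sv V_z\,dz'-\int_\Delta u\,(\sw V_z+\sv V_z')\,dz .
\end{equation}
Taking $u=1$ gives $\int_X\Scal_\sv\omega^{[n']}=\int_{\partial\Delta}\sv V_z\,dz'-\int_\Delta\sv V'_z\,dz$.

The measures $dz$ and $dz'$ push forward to $P$ as the same multiple of $e^{r-1}dx$ and $r(r-1)\sigma e^{r-1}dx$ respectively. Put
\begin{equation}\label{rhoSigma}
\varrho=e^{r-1}pv,\qquad\Sigma=r(r-1)\sigma+\frac wv .
\end{equation}
By \eqref{fib} and Proposition~\ref{base}, there is $C_0>0$ such that, for every smooth $\su$ on $P$ and every $T$-invariant metric $\hat\omega$ in the class,
\begin{equation}\label{DH}
\int_{\hat X}\su\,\hat\omega^{[n]}=C_0\int_P\su\,\varrho\,dx,\qquad
\int_{\hat X}\Scal_\su(\hat\omega)\,\hat\omega^{[n]}=C_0\int_P\su\,\Sigma\varrho\,dx.
\end{equation}
By \eqref{ibp} with $f=\ell$, up to positive constant factors which we now drop,
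\begin{equation}\label{VS}
\bV_\xi=\int_P\ell^{-n-1}\varrho\,dx,\qquad\bS_\xi=\int_P\ell^{-n}\Sigma\varrho\,dx .
\end{equation}
The cscS equation is $\Scal_{\ell^{-n-1}}(\hat\omega)=\bar{\mathbf s}\,\ell^{-n-2}$, where $\bar{\mathbf s}=\bS_\xi/\bV_\xi$. Following \cite{Do,Le}, put
\[
\cF_\xi(f)=\int_Pf\,\Big(\Sigma-\frac{\bar{\mathbf s}}{\ell}\Big)\ell^{-n-1}\varrho\,dx .
\]
This functional depends on $\delta,v,w,r$, but not on $\kappa$. Differentiating \eqref{VS} shows that $\cF_\xi$ vanishes on affine functions if and only if $\xi$ is critical for $\Phi=\bS/\bV^{n/(n+1)}$. Note that $\bH=\Phi^{n+1}$.

\subsection{A criterion for existence}
Let $\|f\|$ be the distance from $f$ to the affine functions in $L^1(P,e^{r-1}dx)$. Call $\xi$ \emph{stable} if $\cF_\xi$ vanishes on affine functions and $\cF_\xi(f)\ge C^{-1}\|f\|$ for all convex $f$, with $C$ depending on $\xi$.

\begin{proposition}\label{crit}
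\begin{enumerate}
\item[(a)] If the ray of $\xi$ is cscS, then $\cF_\xi(f)\ge0$ for all convex $f$.
\item[(b)] Fix $\delta,v,w,r$ and a compact set of stable rays. If $\kappa$ is large enough, all these rays are cscS.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For smooth $f$, apply \eqref{ibp} and \eqref{DH} to the cscS metric, with $\su=\ell^{-n-1}$. The general case follows by uniform approximation.

(b) On $X$, take the weights
\[
\sv=p\,\ell^{-n-1},\qquad\sw=\sv\Big(\frac{\bar{\mathbf s}}\ell-\sum_a\frac{\kappa_a}{p_a}\Big).
\]
By (ii), for large $\kappa$ and all the given rays, we have $\sw<0$ and
\begin{equation}\label{kappa}
\frac\sw\sv+\frac{V_z'}{V_z}=\frac{\bar{\mathbf s}}\ell-\frac wv\le\frac\kappa{2d}-1 .
\end{equation}
Fix such a $\kappa$ and one of the rays. We check the hypotheses of Theorem~\ref{JP}.

\emph{Step 1. The fibre.} Write $z=(x_1\vartheta_1,\dots,x_k\vartheta_k)$, with each $\vartheta_i$ in the standard $(r-1)$-simplex, whose centre we call $\vartheta^c$. For a convex function $u$ on $\Delta$, let $\bar u(x)$ be its average over all the $\vartheta_i$. Let $\bar u_i(x)$ be the same average with $\vartheta_i$ running over the boundary, and let $u^c(x)$ be the value when all $\vartheta_i=\vartheta^c$. These are convex functions on $P$, and $\bar u\ge u^c$. The functional \eqref{Fhat} is a positive multiple of
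\[
\cF_\xi(\bar u)+r(r-1)\int_P\sum_i\frac{\bar u_i-\bar u}{x_i}\,\ell^{-n-1}\varrho\,dx .
\]
It vanishes for affine $u$, so $\bM$ has the required invariance.

As in \cite{ZZ}, the divergence theorem identifies $(r-1)(\bar u_i-\bar u)$ with the average of $\langle\partial u/\partial\vartheta_i,\vartheta_i-\vartheta^c\rangle$. By convexity each of these averages is nonnegative, and their sum is at least $\bar u-u^c$. Hence
\[
C\,\hat\cF(u)\ge\|\bar u\|+\int_P(\bar u-u^c)\,e^{r-1}dx\ge\|u^c\|.
\]
The $L^1$ norm of a convex function bounds its value at an interior point. So the mean of $u^c$ for the measure $e^{r-1}dx$ exceeds its value at the barycentre by at most $C\|u^c\|$. If $z_0$ is the barycentre of $\Delta$, we conclude that
\begin{equation}\label{fibre}
\int_\Delta\big(u-u(z_0)\big)\,dz\le C\,\hat\cF(u).
\end{equation}

\emph{Step 2. The base.} The use of a very ample canonical class in this step follows \cite{Ch}. Let $\theta_\psi>0$ and $\sup\psi=0$. Put
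\[
c_i=-\frac{1}{d!\,V_z}\int_B\psi\,\theta_\psi^i\theta_z^{d-i},\qquad j=\frac1{d+1}\sum_{i=0}^dc_i=-\frac{\cE_z(\psi)}{V_z}\ge0 .
\]
Then $c_0\le C$, uniformly in $z$. Aubin's inequality $c_d-c_0\ge\frac{d+1}d(j-c_0)$ gives $\sum_{i<d}c_i\le(d-\frac1d)j+C$. We have $\chi\le(1+\varepsilon)\kappa\theta_z$ and, by (iii), $V'_z\ge(1-\varepsilon)\kappa dV_z$. So the functional $\mathcal J_z=\cE^\chi_z-(V'_z/V_z)\cE_z$, which is invariant under constants, satisfies
\begin{equation}\label{Jbound}
\frac{\mathcal J_z(\psi)}{V_z}\ge\kappa\Big((1-\varepsilon)d-(1+\varepsilon)\big(d-\tfrac1d\big)\Big)j-C\ge\frac\kappa{2d}\,j-C .
\end{equation}

\emph{Step 3. Coercivity.} Given $\phi$, the function $u(z)=-\int_B\phi_z\,\nu_B$ is convex. Acting by constants and by $\hat T^\C$, we arrange that $u\ge0=u(z_0)$. Let $j(z)$ be the number $j$ attached to $\phi_z-\sup\phi_z$. Since $\sup\phi_z=-u(z)+O(1)$, we have $\cE_z(\phi_z)/V_z=-u-j+O(1)$. Therefore
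\[
\cN(\phi)=\hat\cF(u)+\hat\cF(j)+\int_\Delta\sv\,\mathcal J_z(\phi_z)\,dz+O(1)\ge C^{-1}\int_\Delta(u+j)\,dz-C.
\]
Here we discarded the nonnegative boundary term of $\hat\cF(j)$ and used \eqref{kappa}, \eqref{fibre} and \eqref{Jbound}.

The bound $\phi_z\le C$ gives $\phi\le C$, by inverting the Legendre transform. The Monge--Amp\`ere energy of $\phi$ is $\int_\Delta\cE_z(\phi_z)\,dz$, up to a constant. Hence $\bJ(\phi)\le C+C\int_\Delta(u+j)\,dz$, and so $\cN\ge C^{-1}\bJ-C$.

For each $\epsilon>0$ the function $\exp(-\lambda_D/(1+\epsilon))$ is $\nu$-integrable. Jensen's inequality then gives $\int\lambda_D\MA_\sv\ge-(1+\epsilon)\Ent-C_\epsilon$. By Lemma~\ref{decomp} and \eqref{entbound},
\[
\bM\ge-\epsilon\Ent+C^{-1}\bJ-C_\epsilon\ge-\epsilon\bM+(C^{-1}-\epsilon C)\bJ-C'_\epsilon .
\]
For small $\epsilon$ this is the required coercivity.

Theorem~\ref{JP} gives $\omega$ with $\Scal_\sv(\omega)=\sw$. Maximal compact connected subgroups of the centralizer of $T$ are conjugate. So, after applying an automorphism commuting with $T$, we may assume that $\omega$ is $U(r)^k$-invariant. It then defines a hypersurface of $Y$, which is cscS for $\xi$ by \eqref{fib}.
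\end{proof}

\section{Prescribing the Einstein--Hilbert functional}\label{s:presc}

We identify the ray of $\xi=(b_1,\dots,b_k)$ with the point $y$ of the interior $P^\circ$ that is proportional to $(1/b_1,\dots,1/b_k)$.

\subsection{The set to be realized}
Write $W=\{G=0\}$ for a polynomial $G$, with $G=0$ if $W=\R^{k-2}$. Apply Hardt's triviality theorem, over the field of real algebraic numbers, to the family of zero sets of polynomials of a given degree \cite[\S9.3]{BCR}. It shows that, without changing $W$ up to homeomorphism, we may take the coefficients of $G$ in a number field $\mathbb F\subset\R$.

Consider the function of degree zero
\[
\tau=e^{k+1}/p^k .
\]
On the slice $\bar x=1$, the function $\log\tau=\sum_i\big((k+1)\log x_i-k\log(1-\delta+\delta x_i)\big)$ is symmetric and has negative definite Hessian. So $0\le\tau\le1$ on $P$, with $\tau=0$ on $\partial P$ and $\tau=1$ only at the centre.

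By weak approximation, choose $o_1\in\mathbb F$ close to $2$, with images close to $1-k$ under all the other embeddings $\iota:\mathbb F\to\C$. Put $o=(o_1,1,\dots,1)$ and $c=\tau(o)$. At $\delta=0$ we have $c=\big(k^ko_1/(o_1+k-1)^k\big)^{k+1}$. Thus, for small $\delta\geq 0$, we have $0<c<1$, while all the other conjugates satisfy $|c^\iota|>2$. In particular, if $\delta$ is regarded as an indeterminate, $c$ generates $\mathbb F(\delta)$ over $\mathbb K=\Q(\delta)$. Put
\[
\cA=\mathbb K[x][1/p],\qquad s=\prod_\iota\Big(1-\frac\tau{c^\iota}\Big)\in\mathbb K[\tau],\qquad q=p^{k[\mathbb F:\Q]}s ,
\]
where the product runs over all embeddings. Then $q$ is a form with coefficients in $\mathbb K$. For small $\delta$, the function $s$ is a positive multiple of $1-\tau/c$ on $P$. Its zero set $\Gamma\subset P^\circ$ is a strictly convex real analytic hypersurface, diffeomorphic to $S^{k-2}$.

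The functions $\zeta_0=o_1/\bar o-x_1/\bar x$ and $\zeta'=\big((x_i-x_k)/\bar x\big)_{2\le i\le k-1}$ are affine coordinates on $P$, centred at the point $[o]$ proportional to $o$. By symmetry, $\{\zeta_0=0\}$ is tangent to $\Gamma$ at $[o]$. So the stereographic projection $\zeta'/\zeta_0$ is a homeomorphism from $\Gamma\setminus\{[o]\}$ to $\R^{k-2}$.

Regard $\zeta_0^{1+\deg G}G(\zeta'/\zeta_0)$ as a polynomial in the $x_i/\bar x$. Replace each of its coefficients by an element of $\mathbb K[\tau]$ taking that value at $\tau=c$. This gives an element $g\in\cA$ of degree zero, with $g=0$ if $G=0$. The compact set
\[
Z=\{s=g=0\}\subset P^\circ
\]
consists of $[o]$ and the preimage of $W$. Hence $Z$ is homeomorphic to $W\cup\{\infty\}$, and $Z=\Gamma$ if $G=0$.

Choose $\tilde s\in\mathbb K[\tau]$ with $\tilde s(c)=0$ and $\tilde s'(c)=-1/c$, by multiplying $s$ by a suitable polynomial. For rational $\beta,\gamma>0$ put
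\[
U_\beta=\gamma\,\frac ep\,(1+\beta\tilde s)+s^2\sigma+\frac{g^2}{p_0},\qquad U=U_{1/k}.
\]
These functions have degree $-1$. Since $\tau$ divides $s^2-1$, we have $U_\beta-\sigma\in\cA$. Moreover $\tau^\beta(1+\beta\tilde s)=c^\beta+s^2h_\beta(\tau)$, where $h_\beta$ is bounded on $(0,1]$ and smooth in $(\beta,\tau)$. Therefore
\begin{equation}\label{Ubeta}
\tau^\beta\frac pe\,U_\beta=\gamma c^\beta+\Big(\tau^\beta\frac pe\,\sigma+\gamma h_\beta\Big)s^2+\frac{\tau^\beta p}{ep_0}\,g^2 .
\end{equation}
For $\beta=1/k$ we have $\tau^\beta p/e=e^{1/k}$, and the coefficients of $s^2$ and $g^2$ become
\[
A_1=e^{1/k}\sigma+\gamma h_{1/k},\qquad A_2=e^{1/k}/p_0 .
\]
As $e^{1/k}\sigma\ge k$, for each small $\delta$ there is $\gamma_0>0$ such that $A_1\ge\frac12e^{1/k}\sigma$ when $\gamma\le\gamma_0$. We assume $\gamma\le\gamma_0$ from now on. Then
\begin{equation}\label{Ulower}
U\ge\gamma c^{1/k}e^{-1/k}+\tfrac12s^2\sigma+g^2/p_0,\qquad\text{with equality on }Z.
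\end{equation}

\subsection{A division lemma}
Put $\epsilon=1/r$, and let $\cT_r$ be the linear operator that multiplies the monomial $x^\alpha$ by $\prod_i\prod_{0\le j<\alpha_i}(1+j\epsilon)$. On each $R_j$ it equals the identity plus $O(1/r)$. For a form $f$ and $b_i=1/y_i$,
\begin{equation}\label{laplace}
\int_{\R^k_{>0}}\exp(-\ell)\,e^{r-1}f\,dx=(r-1)!^k\,r^{\deg f}\,e(y)^r\,(\cT_rf)(y).
\end{equation}
Write $p_a=\sum p_{ai}x_i$. Checking on monomials gives
\begin{equation}\label{nabla}
\cT_r(p_af)=\nabla_a\cT_rf,\qquad\text{where}\quad\nabla_a=p_a+\epsilon D_a,\quad D_a=\sum_ip_{ai}\,x_i^2\frac\partial{\partial x_i}.
\end{equation}

\begin{lemma}\label{division}
There is an integer $m_0$ such that the following holds for all but finitely many rational $\delta$. To each form $f$ divisible by $p^{m_0}$ we can attach forms $\hat f_r$ of the same degree, depending linearly on $f$ and rational when $f$ is, such that
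\[
p^2\text{ divides }\hat f_r,\qquad\cT_r\hat f_r=f+\epsilon\,q^2f^\sharp .
\]
Here $f^\sharp$ is a polynomial in $\epsilon$, $x$ and $1/p$ that depends linearly on $f$ and not on $r$. In particular $\hat f_r=f+O(1/r)$.
\end{lemma}

\begin{proof}
Treat $\delta$ and $\epsilon$ as indeterminates, and let $\mathcal W$ be the ring of differential operators in $x$ with coefficients in $\cA[\epsilon]$. We claim that, for all $a$ and $M\ge1$, the right ideal $\mathcal I=\nabla_a\mathcal W+q^M\mathcal W$ contains $1$.

First, the functions $D_a^j(q^M)$, $j\ge0$, generate the unit ideal of $\cA$. Otherwise they have a common zero $y\in\overline{\mathbb K}{}^k$ with $p(y)\ne0$. From $q(y)=0$ we get $e(y)\ne0$. Then $q$ vanishes identically along the integral curve $t\mapsto\big((1/y_i-tp_{ai})^{-1}\big)_i$ of $D_a$. Letting $t\to\infty$ and using homogeneity gives $q(1/p_{a1},\dots,1/p_{ak})=0$. But at $\delta=0$ this is a nonzero multiple of $\prod_\iota(1-1/c^\iota)\ne0$.

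If a function $f$ lies in $\mathcal I$, then so does $\nabla_af-f\nabla_a=\epsilon D_a(f)$. Hence $\epsilon^jD_a^j(q^M)\in\mathcal I$ for all $j$, and so $\epsilon^L\in\mathcal I$ for some $L$. Let $\Theta$ be the operator $-D_a\circ p_a^{-1}$. Then $1-\epsilon\Theta=\nabla_a\circ p_a^{-1}\in\mathcal I$, and
\[
1=(1-\epsilon\Theta)\sum_{j<L}(\epsilon\Theta)^j+\epsilon^L\Theta^L\in\mathcal I.
\]
This proves the claim.

So each $\nabla_a$ has a right inverse modulo $q^M\mathcal W$, for every $M$. Since $\nabla_aq^{M+1}\mathcal W\subset q^M\mathcal W$, the same holds for products of the $\nabla_a$. In particular, for $\nabla=\prod_a\nabla_a^2$ there are $\cR,\cR'\in\mathcal W$ with $\nabla\cR=1+q^2\cR'$. This identity specializes at all but finitely many $\delta$.

The form $f_1=f-\nabla(f/p^2)$ is divisible by $\epsilon$, and $f_2=f/p^2+\cR f_1$ satisfies $\nabla f_2=f+q^2\cR'f_1$. If $m_0$ is large in terms of the order and the denominators of $\cR$, then $f_2$ is a polynomial. As $\nabla$ and $q$ are homogeneous, we may replace $f_2$ by its component of degree $\deg f-\deg p^2$. By \eqref{nabla}, $\hat f_r=p^2\,\cT_r^{-1}f_2$ has the stated properties.
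\end{proof}

\subsection{Choice of the data}
The parameters are chosen in the order $m,\delta,\gamma,r,\kappa$. Fix $m\ge\max(3,m_0)$ such that $p^{m-m_0}(U_\beta-\sigma)$ is a polynomial over $\mathbb K$ for all $\beta,\gamma$. Next fix a small rational $\delta$ to which Proposition~\ref{base}, Lemma~\ref{division} and the constructions above all apply. The number $\gamma$ will be fixed in \S\ref{s:other}. Put
\[
\beta_r=\frac{r+m}{n+1}=\frac1k+O(1/r).
\]
Let $\hat v$ and $\hat u$ be the forms that Lemma~\ref{division} attaches to $p^m$ and to $p^m(U_{\beta_r}-\sigma)$. Set
\[
v=\hat v/p,\qquad w=(r\,\partial_\one\hat v+r^2\hat u)/p .
\]
These are rational forms of degrees $d$ and $d-1$. Moreover $p$ divides $v$, and $v\in\mathcal U$ for large $r$. So they are admissible in Proposition~\ref{base}. From \eqref{rhoSigma},
\begin{equation}\label{SigmaU}
r^{-2}\Sigma=(1-1/r)\,U+O(1/r),
\end{equation}
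where the error is uniform in $C^1$ on compact subsets of $\R^k_{\ge0}\setminus0$.

\begin{proposition}\label{Phi}
The function $\Phi$ is a positive constant times
\[
\Phi_r=\gamma c^{\beta_r}+A_{1,r}\,s^2+A_{2,r}\,g^2,
\]
where $A_{i,r}\to A_i$ in $C^\infty_{\rm loc}(P^\circ)$. For large $r$, the critical points of $\Phi_r$ lie in a compact subset of $P^\circ$ independent of $r$, and $Z$ is the set of minimum points of both $\Phi$ and $\bH$.
\end{proposition}

\begin{proof}
By homogeneity, the integrals \eqref{VS} are constant multiples of the integrals of $\exp(-\ell)\varrho$ and $\exp(-\ell)\Sigma\varrho$ over $\R^k_{>0}$. We have $\varrho=e^{r-1}\hat v$ and $\Sigma\varrho=r\,\partial_\one\varrho+r^2e^{r-1}\hat u$. Put $Q=\cT_r\hat v$ and $Q_1=\cT_r\hat u$. By \eqref{laplace} and an integration by parts, $\bV$ is proportional to $e^rQ$ and $\bS$ to $e^r(\sigma Q+Q_1)$, as functions of $y$. So $\Phi$ is proportional to
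\[
\Phi_r=(e^rQ)^{1/(n+1)}\,(\sigma+Q_1/Q).
\]
By Lemma~\ref{division}, $Q=p^m+s^2O(1/r)$ and $Q_1=p^m(U_{\beta_r}-\sigma)+s^2O(1/r)$. Also $(e^rp^m)^{1/(n+1)}=\tau^{\beta_r}p/e$. The stated form of $\Phi_r$ now follows from \eqref{Ubeta}.

The forms $Q$ and $Q_1$ converge as $r\to\infty$, and the limit of $Q$ is positive on $P$. So at a critical point $y\in P^\circ$ we have, for every $i$,
\[
\frac{r+O(1)}{n+1}\,\big(\sigma+O(1)\big)=\frac1{y_i}+O(1).
\]
Choosing $i$ with $y_i\ge1/k$ bounds $\sigma(y)$. This gives the compact set, and $A_{1,r}$ and $A_{2,r}$ are positive on it for large $r$. Finally, $\Phi_r\to+\infty$ at $\partial P$, because $e^{r/(n+1)}\sigma\ge e^{1/k}\sigma\to+\infty$ there. So $\Phi_r$ attains its minimum at a critical point. This minimum is $\gamma c^{\beta_r}>0$, and it is attained exactly on $Z$.
\end{proof}

\section{The rays of constant scalar curvature}\label{s:proofs}

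Extend functions $f$ on $P$ to the orthant, homogeneously of degree one. This preserves convexity. The integrand of $\cF_\xi$ then has degree $-k$, so we can integrate over the slice $\ell=1$ instead of $P$. We parametrize this slice by $x=y\theta=(y_i\theta_i)_i$ with $\theta\in P$.

Let $\mu_r$ be the probability measure on $P$ proportional to $e(\theta)^{r-1}\hat v(y\theta)\,d\theta$. Put $\psi_r(\theta)=r^{-2}\Sigma(y\theta)$, and let $\bar\psi_r$ be its $\mu_r$-mean. Since $\cF_\xi(\ell)=0$, the number $\cF_\xi(f)$ is a positive multiple of
\begin{equation}\label{cov}
\int_Pf(y\theta)\,\Xi_r(\theta)\,d\mu_r,\qquad\Xi_r=r(\psi_r-\bar\psi_r).
\end{equation}
Let $\theta_0=\one/k$.

\subsection{The rays of $Z$ are stable}

\begin{lemma}\label{stable}
For each $\gamma\le\gamma_0$ and all large $r$, every ray of $Z$ is stable.
\end{lemma}

\begin{proof}
By Proposition~\ref{Phi}, $\cF_\xi$ vanishes on affine functions. After subtracting a supporting affine function, it suffices to prove that, for large $r$ and all $y\in Z$,
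\[
\int f\,\Xi_r\,d\mu_r\ge\frac1r\int f\,d\mu_r
\]
for every convex function $f\ge0$ of $\theta$ with $f(\theta_0)=0$. Suppose this fails along a sequence $r\to\infty$, for points $y_r\to y\in Z$ and functions $f_r$ with $\int f_r\,d\mu_r=1$.

Put $u_y(\theta)=U(y\theta)-U(y\theta_0)$. By \eqref{Ulower}, uniformly for $y\in Z$,
\[
C^{-1}|\theta-\theta_0|^2\le u_y(\theta)\le C|\theta-\theta_0|^2/e(\theta).
\]
By \eqref{SigmaU},
\[
r\big(\psi_r(\theta)-\psi_r(\theta_0)\big)=(r-1)\,u_{y_r}(\theta)+O(|\theta-\theta_0|).
\]
Use the variable $\zeta=\sqrt r\,(\theta-\theta_0)$, and note that $e(\theta)\le e(\theta_0)\exp(-|\theta-\theta_0|^2/C)$. The densities of $\mu_r$ converge locally uniformly to that of a centred Gaussian measure $\mu_\infty$. By dominated convergence, $\Xi_r$ converges locally uniformly to $\Xi=\mathsf q-\int\mathsf q\,d\mu_\infty$, where $\mathsf q$ is the positive definite quadratic Taylor term of $u_y$ at $\theta_0$. Moreover $\Xi_r\ge1$ outside a fixed ball.

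The $f_r$ are convex and locally bounded in $L^1$. So a subsequence converges locally uniformly to a convex function $f\ge0$ with $f(0)=0$. By Fatou's lemma, $\int f\,d\mu_\infty\le1$ and
\[
0\ge\liminf\int f_r\Xi_r\,d\mu_r=1+\liminf\int f_r(\Xi_r-1)\,d\mu_r\ge\Big(1-\int f\,d\mu_\infty\Big)+\int f\,\Xi\,d\mu_\infty .
\]
In suitable linear coordinates, $\mu_\infty$ is the standard Gaussian and $\Xi=\sum q_i(\zeta_i^2-1)$ with $q_i>0$. A convex function of one variable $t$, minus its affine interpolant at $t=\pm1$, has the sign of $t^2-1$. Also $t^2-1$ is orthogonal to affine functions. Hence $\int f\,\Xi\,d\mu_\infty\ge0$, with equality only if $f$ is affine on every line parallel to an axis.

Both terms on the right must therefore vanish. Then $f=0$ on the axes, and so $f\equiv0$ by convexity. This contradicts $\int f\,d\mu_\infty=1$.
\end{proof}

\subsection{There are no other rays}\label{s:other}

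\begin{lemma}\label{other}
If $\gamma$ is small enough and $r$ is then large enough, every ray for which $\cF_\xi\ge0$ on convex functions lies in $Z$.
\end{lemma}

\begin{proof}
We first find a neighbourhood $\mathcal O$ of $Z$, independent of $\gamma\le\gamma_0$, that contains no critical point of $\Phi_r$ outside $Z$ when $r$ is large. On a compact neighbourhood of $Z$, for $r$ large in terms of $\gamma$, the functions $A_{i,r}$ are bounded in $C^1$ and bounded below by positive constants, independently of $\gamma$. So the ratio $A_{2,r}/A_{1,r}$ takes values in a fixed compact interval $I\subset(0,\infty)$.

Apply the \L ojasiewicz gradient inequality to $\Psi(y,\lambda)=s^2+\lambda g^2$ near $Z\times I$. Since $\partial_\lambda\Psi=O(\Psi)$, it gives $|d_y\Psi|\ge\Psi^\rho$ there, for some $\rho<1$. At a critical point of $\Phi_r$, with $\lambda=A_{2,r}/A_{1,r}$, we have $|d_y\Psi|\le C\Psi$. This forces $\Psi=0$ on a fixed neighbourhood $\mathcal O$ of $Z$.

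Now fix $\gamma$, and suppose that along a sequence $r\to\infty$ there are rays $y_r\notin Z$ with $\cF_\xi\ge0$ on convex functions. Then $\cF_\xi$ vanishes on affine functions, so the $y_r$ are critical. By Proposition~\ref{Phi} we may assume that $y_r\to y\in P^\circ$.

Given $\theta^*\in P^\circ\setminus\{\theta_0\}$, test \eqref{cov} with the convex function
\[
f(\theta)=\max\big(0,\,-d_{\theta^*}\!\log e\,(\theta-\theta^*)\big).
\]
On the support of $f$, the function $e$ has its unique maximum at $\theta^*$. So the normalized measures $f\mu_r$ and $\mu_r$ concentrate exponentially at $\theta^*$ and $\theta_0$ respectively. Using \eqref{SigmaU} and $|U(y\theta)|\le C/e(\theta)$, we get $U(y\theta^*)\ge U(y\theta_0)$. This inequality thus holds for every $\theta^*\in P^\circ$. Choosing $y\theta^*$ proportional to $o$ gives
\[
k\,U(y)\le U(o)\sum_i\frac{o_i}{y_i}\le C\gamma\,\sigma(y),
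\]
with $C$ independent of $\gamma$.

By \eqref{Ulower}, $s(y)^2\le C\gamma$. Since $s=1$ on $\partial P$, for small $\gamma$ this confines $y$ to a fixed compact subset of $P^\circ$. Then \eqref{Ulower} also gives $g(y)^2\le C\gamma$. So $y$ lies in the interior of $\mathcal O$ if $\gamma$ is small enough. For such $\gamma$ we get $y_r\in\mathcal O$, and hence $y_r\in Z$, for large $r$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and its corollaries]
Fix a rational $\gamma$ as in Lemma~\ref{other}. Then fix $r$ large enough for Proposition~\ref{Phi} and Lemmas~\ref{stable} and \ref{other}. Finally take $\kappa$ as in Proposition~\ref{crit}(b), applied to the compact set $Z$.

The resulting manifold $N$ has a $k$-dimensional Sasaki cone. Every ray of $Z$ is cscS. No other ray is, by Proposition~\ref{crit}(a) and Lemma~\ref{other}. By Proposition~\ref{Phi}, $Z$ is the set of minimizers of $\bH$. Since $Z$ is homeomorphic to $W\cup\{\infty\}$, and equals $\Gamma$ when $W=\R^{k-2}$, this proves Theorem~\ref{main} and Corollary~\ref{c:isol}.

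For Corollary~\ref{c:univ}, a compact real algebraic set $Z_0\subset\R^j$ containing the origin is the one-point compactification of the algebraic set $\{(z,\lambda)\in Z_0\times\R:\lambda|z|^2=1\}$. Closed smooth manifolds are diffeomorphic to real algebraic sets by the Nash--Tognoli theorem \cite[Chapter 14]{BCR}.
\end{proof}

\subsection{A fixed CR structure}

\begin{proof}[Proof of Theorem~\ref{fixed}]
The moment image of $(N,\eta_o)$ is a convex polytope of dimension $k-1$ in an affine hyperplane of $\kt^*$. At a point of $N$ over a vertex, all the $d\ell_\xi$ vanish. So if \eqref{change} is constant, its value is a fixed linear form $c(\xi)$. The rays in question therefore lie in the common zero set $\mathcal Q\subset\mathbb P(\kt\otimes\C)$ of the quadratic forms
\[
\xi\longmapsto\ell_\xi\big(\ell_\xi\,s_o^T-2(n+1)\Delta\ell_\xi-c(\xi)\big)-(n+1)(n+2)|d\ell_\xi|^2,
\]
one for each point of $N$. Here $|d\ell_\xi|^2$ is extended complex bilinearly. By B\'ezout's theorem it suffices to show that $\mathcal Q$ is finite.

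Suppose that $\mathcal Q$ contains an irreducible curve. Choose a vertex $x'$ such that $\langle x',\xi\rangle$ does not vanish identically on the curve. The vertex $x'$ and its neighbours span $\kt^*$, so there is a neighbour $x''$ for which $\langle x'',\xi\rangle/\langle x',\xi\rangle$ is nonconstant on the curve. This ratio takes all but finitely many negative values. Hence, for all but finitely many points $x$ of the edge $[x',x'']$, there is $\xi\in\mathcal Q$ with $\langle x,\xi\rangle=0$ and $\langle x''-x',\xi\rangle\ne0$.

Consider a point of $N$ over $x$. There $\ell_\xi=0$, so the equation gives $|d\ell_\xi|^2=0$. On the other hand, the potentials that are constant on the edge are spanned by those that attain their minimum on it. They therefore have zero differential at this point. So $|d\ell_\xi|^2=H\,\langle x''-x',\xi\rangle^2$, where $H\ge0$ vanishes only if all the potentials are critical at the point. Such points have only finitely many moment values. For a general $x$ on the edge we obtain a contradiction.
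\end{proof}

\end{document}
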